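\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\setlist{topsep=.5ex, itemsep=.5ex, parsep=0ex}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{convention}[lemma]{Convention}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sh}{\operatorname{Sh}}
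\newcommand{\Mtd}{\mathbf{Mtd}^\bullet}
\newcommand{\DMtd}{\Delta\mathbf{Mtd}^\bullet}
\newcommand{\Jump}{\mathbf{Jump}^\bullet}
\newcommand{\Mnat}{M$^\natural$}
\newcommand{\type}[2]{\langle #1:#2\rangle}
\newcommand{\ttype}[2]{|#1:#2|}

\title{Rigid delta-matroid categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far Purbhoo's lax composition of matroids extends. It is
associative, with additive total type, on delta-matroids, on jump systems, and
on their terraced weightings, taken up to scalars, over any semifield that is
not a field. Conversely, every rigid monoidal category of non-zero weighted set
systems that extends ordinary composition and includes deletion and contraction
is a subcategory of ours, with the same composition rule. We also find the
exact range of the finer type $(k,l)$. Examples include valuated matroids,
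M-convex functions and Lorentzian polynomials.
\end{abstract}

\section{Introduction}

\subsection{Delta-matroids and jump systems}

The bases of a matroid are sets, and they all have the same size. Dropping the
second property leads to delta-matroids \cite{Bouchet}, and dropping both leads
to jump systems \cite{BC}. One axiom covers all three structures.

Let $E$ be a finite set. For $x,z\in\ZZ^E$, write $\|x\|:=\sum_e|x_e|$ and
$\Sigma x:=\sum_e x_e$, and let $[x,z]\subseteq\ZZ^E$ be the smallest box
containing $x$ and $z$. The points $x,z$ are \defn{adjacent} if $\|x-z\|=1$.
A \defn{step} from $x$ toward $z$ is a point of $[x,z]$ adjacent to $x$.

\begin{definition}
A non-empty set $J\subseteq\ZZ^E$ is a \defn{jump system} if it satisfies the
\defn{two-step axiom}: whenever $x,z\in J$ and $x'\notin J$ is a step from $x$
toward $z$, some step $x''$ from $x'$ toward $z$ lies in $J$.
\end{definition}

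A jump system is a \defn{delta-matroid} if it lies in $\{0,1\}^E$, and it is
\defn{M-convex} if $\Sigma$ is constant on it. We identify subsets of $E$ with
points of $\{0,1\}^E$. A jump system with both properties is then the set of
bases of a \defn{matroid}. Finally, a set $J$ is \defn{\Mnat-convex} if
\[
 \widetilde J:=\{(x,-\Sigma x)\mid x\in J\}
\]
is a jump system. See \cite{Murota} for the equivalence with other definitions
of M-convexity and \Mnat-convexity.

\subsection{Composition}

Kung \cite{Kung} and Schrijver \cite{Schrijver} showed that matroids with a
distinguished basis can be multiplied like matrices. Purbhoo \cite{Purbhoo}
extended this product to all matroids, by reading a matroid on $A\sqcup B$ as a
relation between subsets of $A$ and subsets of $B$. The ordinary, or
\emph{strict}, composition $\lambda\circ\mu$ of two such relations can be
empty. His \emph{lax} composition $\lambda\bullet\mu$ repairs this by letting
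the output of $\lambda$ differ from the input of $\mu$ in as few points as
possible. The number of these points is the \emph{total type}, and the numbers
added and removed form the \emph{type} $(k,l)$. His main theorem
\cite[Theorem 6.4]{Purbhoo} says that matroids are closed under $\bullet$, that
$\bullet$ is associative on them, and that the type is well-defined and
additive. This gives a rigid monoidal category $\Mtd$, and a similar category
of M-convex sets. On arbitrary relations $\bullet$ is not associative.

We find the exact extent of this theorem. Our relations carry weights in a
semifield $K$ that is not a field, and are taken up to a constant factor.
Unweighted relations are the case of the Boolean semifield.
\begin{itemize}
\item Lax composition is associative, and the total type is additive, on all
\emph{terraced} relations (Theorem~\ref{thm:main}). The unweighted terraced
relations are precisely the jump systems. Weighted examples include valuated
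matroids and Lorentzian polynomials.
\item No larger class and no other repair of $\circ$ is possible. If a rigid
monoidal category of non-zero weighted set systems includes deletion and
contraction, and its composition agrees with $\circ$ whenever $\circ$ is
non-zero, then its morphisms are terraced and its composition is $\bullet$
(Theorem~\ref{thm:unique}). In particular, Purbhoo's rule is forced even on
matroids. Over a field, there is no largest such category containing the
matroids (Proposition~\ref{prop:fields}).
\item The largest subcategory with well-defined types $(k,l)$ is given by the
\Mnat-convex supports (Theorem~\ref{thm:types}). The type on matroids, and the
total type on delta-matroids and jump systems, determine all other additive
invariants of composition (Theorem~\ref{thm:invariants}).
\end{itemize}
We also obtain the category of Lorentzian operators asked for in
\cite[Remark 3.12]{Purbhoo}.

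Several of our ingredients have precedents. Bouchet and Cunningham \cite{BC}
proved that a non-empty strict composition of jump systems is a jump system.
Bouchet and Duchamp \cite{BD} proved that deletions and contractions of a
delta-matroid commute, which is a special case of associativity. Terraced
functions on $\{0,1\}^E$, with non-negative real values, are due to McQuillan
\cite{McQuillan}, who used them to study what can be built by strict
composition in counting problems. We extend his definition to $\ZZ^E$ and to
other weights. Our Lemma~\ref{lem:visible} is a weighted form of a known
property of nearest points in jump systems and delta-matroids
\cite{Lovasz, BrH1}, a property which Brijder and Hoogeboom \cite{BrH1} showed
to characterize delta-matroids.

More recently, Narayanan \cite{Narayanan} and Crowley et al.\ \cite{Crowley}
have studied compositions of matroids defined by matroid union and
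intersection. The latter paper also treats polymatroids, and suggests that a
theory for delta-matroids should exist in which duality is a morphism. Our
category has this feature (Example~\ref{ex:twist}).

\subsection{Outline}

Section~\ref{sec:relations} introduces weighted relations and the terraced
condition. The main theorems are stated in Section~\ref{sec:lax}, and examples
follow in Section~\ref{sec:examples}. The proofs occupy the last four sections,
which do not depend on Section~\ref{sec:examples} or on the theorems of
\cite{Purbhoo}. Section~\ref{sec:visible} contains three lemmas, from which we
deduce associativity in Section~\ref{sec:assoc}. The converse is proved in
Section~\ref{sec:unique}, and the results on types in Section~\ref{sec:types}.

\section{Weighted relations}
\label{sec:relations}

\begin{convention}
A \defn{semifield} is a commutative semiring with $0\neq1$ in which every
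non-zero element is invertible. Except in Proposition~\ref{prop:fields}, $K$ is
a semifield that is not a field. Equivalently, $a+b=0$ implies $a=b=0$, since
otherwise $b/a$ is an additive inverse of $1$. The main examples are
$\BB=\{0,1\}$ with $1+1=1$, the non-negative reals $\RR_{\geq0}$, and the
tropical semifield $\TT=(\RR\cup\{\infty\},\min,+)$.

Functions $\ZZ^E\to K$ have finite support unless $K=\BB$, in which case
infinite sums are defined. We write $f\sim g$, and call $f$ and $g$
\defn{proportional}, if $f=cg$ for some $c\neq0$. A non-empty sum of
proportional non-zero functions is proportional to each summand. Sets are
identified with their indicator functions. Compositions are written from left
to right.
\end{convention}

\begin{definition}
A \defn{range} is a set $\{0,\dots,n\}$ with $n\geq1$. If $K=\BB$, we also
allow the range $\ZZ$. An \defn{object} $A$ is a finite sequence of ranges
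$(I_a)_{a\in A}$, and $\Omega_A:=\prod_a I_a$. The object is \defn{Boolean} if
all of its ranges are $\{0,1\}$. We write $A\otimes B$ for concatenation, and
$A^\dagger$ for $A$ in reverse order.

A \defn{relation} $\lambda:A\to B$ is a function $\Omega_A\times\Omega_B\to K$,
extended by zero to $\ZZ^{A\sqcup B}$. A relation $\emptyset\to E$ is a
\defn{state} on $E$. \defn{Strict composition} and \defn{product} are given by
\begin{align*}
 (\lambda\circ\mu)(x,z)&:=\textstyle\sum_y\lambda(x,y)\mu(y,z)\,,\\
 (\lambda\otimes\lambda')\big((x,x'),(y,y')\big)&:=\lambda(x,y)\lambda'(x',y')\,.
\end{align*}
We put $\Gamma_\lambda:=\{(-x,y)\mid\lambda(x,y)\neq0\}$.
\end{definition}

\begin{example}
An \defn{M-convex relation} is a relation $\lambda$ with values in $\{0,1\}$
such that $\Gamma_\lambda$ is M-convex. Between Boolean objects these are the
morphisms of $\Mtd$, and we call them matroids. A non-empty intersection of a
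box with a level set of $\Sigma$ is M-convex, and so is a product of such sets.
This accounts for the identity relations $1_A$, the permutations of
coordinates, and the \defn{elementary relations}, whose support is one point.

It also accounts for the following relations. For $i$ in the range
$\{0,\dots,n\}$ put $\bar i:=n-i$, and for the range $\ZZ$ use the same formula
with $n=0$. The \defn{evaluation} $\ev_A:A\otimes A^\dagger\to\emptyset$ and
\defn{coevaluation} $\coev_A:\emptyset\to A^\dagger\otimes A$ require the two
copies of each coordinate to have values $i$ and $\bar i$, for some $i$. They
satisfy
\begin{equation}
\label{eq:rigid}
 (1_A\otimes\coev_A)\circ(\ev_A\otimes1_A)=1_A\,,\quad
 (\coev_A\otimes1_{A^\dagger})\circ(1_{A^\dagger}\otimes\ev_A)=1_{A^\dagger}\,.
\end{equation}
\end{example}

\begin{example}
For a set of coordinates $S\subseteq E$ and $y\in\Omega_S$, let
$\pi_y:E\to E\setminus S$ relate $(y,\xi)$ to $\xi$, for each
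$\xi\in\Omega_{E\setminus S}$. Let $\iota_y:E\setminus S\to E$ be its
transpose. Both are products of identities and elementary relations. On one
Boolean coordinate, $\pi_0$ is deletion and $\pi_1$ is contraction.
\end{example}

For $f:\ZZ^E\to K$, $S\subseteq E$ and $y\in\ZZ^S$, the \defn{slice}
$f_y:\ZZ^{E\setminus S}\to K$ is defined by $f_y(\xi):=f(y,\xi)$. The set
$\supp_Sf:=\{y\in\ZZ^S\mid f_y\neq0\}$ is the projection of $\supp f$ to
$\ZZ^S$.

\begin{definition}
A function $f:\ZZ^E\to K$ is \defn{terraced} if:
\begin{enumerate}
\item[(T1)] $\supp f$ is a jump system;
\item[(T2)] for every $S\subseteq E$ and every $y\in\ZZ^S$ with $f_y=0$, the
non-zero slices $f_u$ with $u$ adjacent to $y$ are proportional.
\end{enumerate}
A relation is terraced if it is terraced as a function on $\ZZ^{A\sqcup B}$.
\end{definition}

On $\{0,1\}^E$, condition (T2) is McQuillan's definition, and he showed that a
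set system satisfies it exactly when it satisfies the delta-matroid axiom
\cite{McQuillan}. One direction of his result holds on $\ZZ^E$.

\begin{lemma}
\label{lem:support}
Suppose $f$ satisfies (T1) and $f_y=0$. Then the non-zero slices $f_u$ with $u$
adjacent to $y$ all have the same support. In particular, every jump system is
terraced.
\end{lemma}

\begin{proof}
Let $u\neq v$ be adjacent to $y$, and let $(u,\xi),(v,\zeta)\in\supp f$. The
point $(y,\xi)\notin\supp f$ is a step from $(u,\xi)$ toward $(v,\zeta)$. Since
$f_y=0$, the second step given by the two-step axiom must change $y$, so it is
$(v,\xi)$. Thus $\supp f_u\subseteq\supp f_v$, and the reverse inclusion
follows by symmetry.
\end{proof}

\begin{example}
\label{ex:fullsupport}
Any function whose support is a box is terraced, because a point outside a box
is adjacent to at most one point of the box.
\end{example}

\section{Lax composition}
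\label{sec:lax}

\subsection{Two categories}

For $K=\BB$, the next definition agrees with \cite[Section 6]{Purbhoo}.

\begin{definition}
Let $\lambda:A\to B$ and $\mu:B\to C$ be non-zero relations. For $s\in\ZZ^B$,
put
\[
 (\lambda\circ_s\mu)(x,z):=\sum_y\lambda(x,y)\,\mu(y+s,z)\,.
\]
The set of \defn{shifts} $\Sh(\lambda,\mu):=\{s\mid\lambda\circ_s\mu\neq0\}$ is
non-empty. The \defn{total type} and the \defn{lax composition} are
\[
 \ttype{\lambda}{\mu}:=\min_{s\in\Sh(\lambda,\mu)}\|s\|\,,\qquad
 \lambda\bullet\mu:=\sum_{\|s\|=\ttype{\lambda}{\mu}}\lambda\circ_s\mu\,.
\]
If $\Sigma s$ is the same for all shortest shifts $s$, then $\lambda\bullet\mu$
has a \defn{definite type}. Its \defn{type} is then the pair
$\type{\lambda}{\mu}:=(k,l)$ with $k+l=\|s\|$ and $k-l=\Sigma s$.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $\lambda:A\to B$, $\mu:B\to C$ and $\nu:C\to D$ be terraced.
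\begin{enumerate}[(i)]
\item $\lambda\bullet\mu$ is terraced. If $s$ is any vector such that
$[0,s]\cap\Sh(\lambda,\mu)=\{s\}$, then
\[
 \lambda\bullet\mu\sim\lambda\circ_s\mu
 \qquad\text{and}\qquad \ttype{\lambda}{\mu}=\|s\|\,.
\]
\item $(\lambda\bullet\mu)\bullet\nu\sim\lambda\bullet(\mu\bullet\nu)$.
\item $\ttype{\lambda\bullet\mu}{\nu}+\ttype{\lambda}{\mu}
=\ttype{\lambda}{\mu\bullet\nu}+\ttype{\mu}{\nu}$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:assoc}. Part (i) applies to every shortest
shift, so it contains the structure theorem \cite[Theorem 7.1]{Purbhoo}.

\begin{definition}
$\Jump(K)$ is the category whose morphisms $A\to B$ are the terraced relations
up to proportionality, with composition $\bullet$. Its full subcategory on the
Boolean objects is $\DMtd(K)$.
\end{definition}

Thus the morphisms of $\Jump(\BB)$ are all jump systems, bounded or not, and
those of $\DMtd(\BB)$ are all delta-matroids. Products of terraced relations
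are terraced (Lemma~\ref{lem:closure}). The identity
\begin{equation}
\label{eq:interchange}
 (\lambda\otimes\lambda')\circ_{(s,s')}(\mu\otimes\mu')
 =(\lambda\circ_s\mu)\otimes(\lambda'\circ_{s'}\mu')
\end{equation}
shows that $\otimes$ is a functor for $\bullet$, and that total types and
definite types add under $\otimes$. The remaining axioms of a rigid symmetric
monoidal category, such as \eqref{eq:rigid}, involve only non-zero strict
compositions. Hence $\Jump(K)$ and $\DMtd(K)$ are rigid symmetric monoidal
categories.

\subsection{Completions}

We now consider arbitrary ways of repairing strict composition. The following
definition makes no reference to distances, and does not ask for a symmetry.

\begin{definition}
A \defn{Boolean completion} is a strict monoidal category
$(\calC,\diamond,\otimes)$ on the Boolean objects such that:
\begin{enumerate}
\item[(C1)] the morphisms $A\to B$ are some of the non-zero relations $A\to B$,
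up to proportionality, and $\otimes$ is the product defined above;
\item[(C2)] $\lambda\diamond\mu=\lambda\circ\mu$ whenever
$\lambda\circ\mu\neq0$;
\item[(C3)] $\calC$ contains the identity, evaluation, coevaluation and
elementary relations.
\end{enumerate}
A \defn{lattice completion} is defined in the same way on the class of all
objects, and is also required to contain the M-convex relations. A
\defn{completion} is a category of either kind.
\end{definition}

For instance, $\Mtd$ and $\DMtd(K)$ are Boolean completions, over $\BB$ and $K$
respectively, and $\Jump(K)$ is a lattice completion.

\begin{theorem}
\label{thm:unique}
In any completion, all morphisms are terraced and $\diamond$ coincides with
$\bullet$. Therefore $\DMtd(K)$ is the largest Boolean completion, and
$\Jump(K)$ is the largest lattice completion.
\end{theorem}

\begin{corollary}
A set system is a morphism of some Boolean completion over $\BB$ if and only if
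it is a delta-matroid. Lax composition is the only composition of matroids that
satisfies (C2) and makes them a monoidal category under $\otimes$. \qed
\end{corollary}

Completions can be defined over every semifield, but our standing assumption on
$K$ cannot be removed.

\begin{proposition}
\label{prop:fields}
Let $K$ be a field. In positive characteristic, no Boolean completion contains
all matroids. In characteristic zero, there are two Boolean completions that
contain all matroids and lie in no common Boolean completion.
\end{proposition}

Theorem~\ref{thm:unique} and Proposition~\ref{prop:fields} are proved in
Section~\ref{sec:unique}.

\begin{remark}
It is also necessary to work up to proportionality. Suppose a monoidal category
of actual non-zero relations satisfies (C2) and (C3), and contains the diagonal
relation $d$ on $\{0,1\}$ with $d(0,0)=1$ and $d(1,1)=c\neq0$. Then
$a=\iota_1\diamond\pi_0$ is a non-zero scalar. The two bracketings of
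$\iota_1\diamond d\diamond\pi_0$ give $ca$ and $a$, so $c=1$.
\end{remark}

\subsection{Additive invariants}

A composition of delta-matroids need not have a definite type. For example, the
state $\{00,11\}$ followed by $\pi_{01}$ has shortest shifts $(0,1)$ and
$(-1,0)$.

\begin{theorem}
\label{thm:types}
The terraced relations $\lambda$ with $\Gamma_\lambda$ \Mnat-convex form a
rigid monoidal subcategory of $\Jump(K)$. All of its compositions have definite
types, and
\[
 \type{\lambda\bullet\mu}{\nu}+\type{\lambda}{\mu}
 =\type{\lambda}{\mu\bullet\nu}+\type{\mu}{\nu}\,.
\]
This subcategory contains every completion in which all compositions have
definite types.
\end{theorem}

Let $(R,+)$ be a commutative monoid. An \defn{additive invariant} of a
completion assigns $\tau(\lambda,\mu)\in R$ to each composable pair, so that
$\tau(\lambda,\mu)=0$ whenever $\lambda\circ\mu\neq0$, and
\begin{align*}
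 \tau(\lambda\bullet\mu,\nu)+\tau(\lambda,\mu)
   &=\tau(\lambda,\mu\bullet\nu)+\tau(\mu,\nu)\,,\\
 \tau(\lambda\otimes\lambda',\mu\otimes\mu')
   &=\tau(\lambda,\mu)+\tau(\lambda',\mu')\,.
\end{align*}
Using one Boolean coordinate, put $r_+:=\tau(\iota_0,\pi_1)$ and
$r_-:=\tau(\iota_1,\pi_0)$.

\begin{theorem}
\label{thm:invariants}
Every additive invariant of $\Mtd$ is given by
$\tau(\lambda,\mu)=kr_++lr_-$, where $(k,l)=\type{\lambda}{\mu}$. Every
additive invariant of $\DMtd(K)$ or $\Jump(K)$ has $r_+=r_-$, and is given by
$\tau(\lambda,\mu)=\ttype{\lambda}{\mu}\,r_+$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:types}.

\section{Subcategories and functors}
\label{sec:examples}

Taking supports is a functor $\Jump(K)\to\Jump(\BB)$ that preserves total
types. By Theorem~\ref{thm:main}(i), a class of terraced relations that is
closed under scaling and under the non-zero compositions $\circ_s$ is also
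closed under $\bullet$. For example, this applies to the terraced relations
with $\Gamma_\lambda$ M-convex.

\begin{example}
\label{ex:twist}
The relation $i\mapsto1-i$ on $\{0,1\}$ is a delta-matroid. Applying it to some
or all coordinates shows that twisting and matroid duality are isomorphisms in
$\DMtd(K)$.
\end{example}

\begin{example}
Let $q$ be an element of a commutative ring. By Theorem~\ref{thm:main},
$\lambda\star\mu:=q^{\ttype{\lambda}{\mu}}(\lambda\bullet\mu)$ extends to an
associative composition of formal linear combinations of delta-matroids. This
extends the enriched category of \cite[Section 8]{Purbhoo} when its two
parameters are equal, and Theorem~\ref{thm:invariants} explains why they must
be equal. For a delta-matroid $J$ on $E$,
\[
 J\star\sum_{y\in\{0,1\}^E}\pi_y=\sum_{y\in\{0,1\}^E}q^{\min_{x\in J}\|x-y\|}
\]
is the interlace polynomial of $J$ \cite{BrH2}.
\end{example}

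\begin{example}
Let $K=\TT$, so that the support of $f$ is the set where $f<\infty$. Following
Murota \cite{Murota-jump}, a function with non-empty support is \defn{jump
\Mnat-convex} if, for all $x,z\in\supp f$ and each step $x'$ from $x$ toward
$z$, we have
\[
 f(x)+f(z)\geq f(x'')+f(x+z-x'')
\]
for some $x''$ that is either $x'$ or a step from $x'$ toward $z$. Here $+$ is
ordinary addition.

Such a function is terraced. Condition (T1) is immediate. In the situation of
the proof of Lemma~\ref{lem:support} we must have $x''=(v,\xi)$, so
\[
 f(u,\xi)+f(v,\zeta)\geq f(v,\xi)+f(u,\zeta)\,.
\]
Interchanging $\xi$ and $\zeta$ gives equality, which is (T2).

The defining condition is preserved by $\otimes$, by non-zero slices, and by
negating coordinates. Murota proved that it is preserved by aggregation
\cite{Murota-jump}, which is the operation \eqref{eq:merge} below. These
operations generate $\circ_s$. Hence the jump \Mnat-convex functions of finite
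support, modulo additive constants, form a rigid subcategory of $\Jump(\TT)$.
Requiring $\Gamma_\lambda$ to be M-convex gives a rigid category of M-convex
functions. On Boolean objects, this is a rigid category of valuated matroids.
\end{example}

For weights on a matroid, (T2) has a familiar form. We write $Xab$ for
$X\cup\{a,b\}$.

\begin{proposition}
\label{prop:tutte}
Suppose $\supp f$ is a matroid of rank $r$ on $E$. Then $f$ is terraced if and
only if
\begin{equation}
\label{eq:degenerate}
 f(Xab)=0\quad\Longrightarrow\quad f(Xac)f(Xbd)=f(Xad)f(Xbc)
\end{equation}
for all $X\subseteq E$ with $|X|=r-2$ and all distinct
$a,b,c,d\in E\setminus X$.
\end{proposition}

\begin{proof}
If $f$ is terraced and $f(Xab)=0$, take $S=E\setminus\{c,d\}$ and $y=Xab$.
Since $|y|=r$, we have $f_y=0$. So the slices at $Xa$ and $Xb$ are proportional
or one of them is zero, and \eqref{eq:degenerate} follows.

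Conversely, assume \eqref{eq:degenerate}. Let $f_y=0$, and let $u\neq v$ be
adjacent to $y$ with non-zero slices. By Lemma~\ref{lem:support}, these slices
are supported on the same matroid $N$, so $|u|=|v|$. Hence $u=Wa$ and $v=Wb$,
where $y=W$ or $y=Wab$. Let $Zc$ and $Zd$ be bases of $N$ that differ by one
exchange, and put $X=W\cup Z$. Since $f_y=0$, either $f(Xcd)=0$ or $f(Xab)=0$.
In both cases \eqref{eq:degenerate} shows that $f_u/f_v$ has the same value at
$Zc$ and $Zd$. Any two bases of $N$ are joined by a sequence of exchanges, so
$f_u\sim f_v$.
\end{proof}

Up to signs, the equations \eqref{eq:degenerate} are the relations of the Tutte
group of Dress and Wenzel \cite{DW}. For $K=\RR_{\geq0}$, they describe the
weak representations over the degenerate triangular hyperfield \cite{BHKL}.

\begin{example}
Let $K=\RR_{\geq0}$. A relation $\lambda:A\to B$ between Boolean objects
defines an operator $\mathbf z^X\mapsto\sum_Y\lambda(X,Y)\mathbf z^Y$ on
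multiaffine polynomials, with \defn{symbol}
\[
 P_\lambda:=\sum_{X,Y}\lambda(X,Y)\,\mathbf w^{A\setminus X}\mathbf z^Y\,.
\]
Call $\lambda$ \defn{Lorentzian} if $P_\lambda$ is a Lorentzian polynomial,
possibly zero. We use these results of Br\"and\'en and Huh
\cite[Theorems 2.25, 3.2, 3.10 and Corollary 2.32]{BH}:
\begin{enumerate}[(a)]
\item the supports of the non-zero multiaffine Lorentzian polynomials are
exactly the matroids;
\item the Hessian of each quadratic partial derivative of a Lorentzian
polynomial has at most one positive eigenvalue;
\item products of Lorentzian polynomials are Lorentzian;
\item an operator with Lorentzian symbol preserves Lorentzian polynomials.
\end{enumerate}

By (c) and (d), if $\mu$ is Lorentzian then $1_A\otimes\mu$ preserves
Lorentzian polynomials for every $A$. The converse also holds, since
$1_B\otimes\mu$ sends $\prod_{b\in B}(w_b+z_b)$ to $P_\mu$, where $B$ is the
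domain of $\mu$. So the Lorentzian relations are the operators that remain
Lorentzian preservers when any number of variables is adjoined. As
$1_A\otimes\mu$ sends $P_\lambda$ to $P_{\lambda\circ\mu}$, they are closed
under $\circ$, and their supports compose strictly. This is the analogue of the
category of true stability preservers asked for in
\cite[Remark 3.12]{Purbhoo}. The supports of these operators are also studied
in \cite{Crowley}.

Our theorem gives a lax version. We have
$\lambda\circ_s\mu=\lambda\circ\theta\circ\mu$, where $\theta$ is the relation
$y\mapsto y+s$. If $\theta\neq0$, its symbol is a product of factors $w_b+z_b$,
$w_bz_b$ and $1$. So Lorentzian relations are closed under $\circ_s$. Next, the
coefficients of a multiaffine Lorentzian polynomial $P$ satisfy
\eqref{eq:degenerate}, as is known (see \cite{BHKL}). Indeed, let $H$ be the
Hessian of $\partial^XP$ in the variables $a,b,c,d$, and suppose $H_{ab}=0$.
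Then $H$ vanishes on a plane, and
$\det H=(H_{ac}H_{bd}-H_{ad}H_{bc})^2$. If this were non-zero, $H$ would have
signature $(2,2)$, contrary to (b). Therefore the non-zero Lorentzian relations
form a rigid subcategory of $\DMtd(\RR_{\geq0})$. By (a), the support functor
maps it onto $\Mtd$.
\end{example}

\section{Visible points}
\label{sec:visible}

The first lemma is known \cite{BC, KS}. We include a proof, which follows
Seb\H{o}'s argument for sums of jump systems in \cite{BC}. A \emph{unit vector}
is an integer vector $t$ with $\|t\|=1$.

\begin{lemma}
\label{lem:image}
Let $\phi:\ZZ^E\to\ZZ^F$ be a linear map that sends each unit vector to a unit
vector or to zero. If $J$ is a jump system, then so is $\phi(J)$.
\end{lemma}

\begin{proof}
Let $a,b\in\phi(J)$, and let $a'\notin\phi(J)$ be a step from $a$ toward $b$.
Fix $\beta\in J$ with $\phi(\beta)=b$. Among the points $\alpha\in J$ with
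$\phi(\alpha)$ adjacent to $a'$, choose one nearest to $\beta$. We claim that
$\phi(\alpha)$ is a step from $a'$ toward $b$.

If not, then $a'$ is a step from $\phi(\alpha)$ toward $b$. Write
$\beta-\alpha$ as a sum of $\|\beta-\alpha\|$ unit vectors. Their images add up
to $b-\phi(\alpha)$, so one of them, say $t$, has $\phi(t)=a'-\phi(\alpha)$.
Then $\alpha+t$ is a step from $\alpha$ toward $\beta$, and it is not in $J$.
Let $\alpha''\in J$ be a step from $\alpha+t$ toward $\beta$. The point
$\phi(\alpha'')$ is within distance $1$ of $a'$ and is not equal to it. This
contradicts the choice of $\alpha$.
\end{proof}

In particular, if $f$ is terraced then every $\supp_Sf$ is a jump system.

\begin{definition}
Let $J\subseteq\ZZ^S$ and $y\in\ZZ^S$. A point $u\in J$ is \defn{visible} from
$y$ if $[y,u]\cap J=\{u\}$.
\end{definition}

Every point of $J$ nearest to $y$ is visible from $y$.

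\begin{lemma}
\label{lem:visible}
Let $f:\ZZ^E\to K$ be terraced, $S\subseteq E$ and $y\in\ZZ^S$. The points of
$\supp_Sf$ visible from $y$ all have the same distance from $y$, and their
slices are proportional.
\end{lemma}

\begin{proof}
Put $J=\supp_Sf$. Let $u\in J$ be visible from $y$, and let $v\in J$ be nearest
to $y$. We show that $\|u-y\|=\|v-y\|$ and $f_u\sim f_v$, by induction on
$\|u-v\|$.

Suppose $v\neq u$. Then $v\notin[y,u]$, so some coordinate $v_e$ is either
larger than both $y_e$ and $u_e$, or smaller than both. Changing it by $1$
gives a point $v'$ that is a step from $v$ toward both $y$ and $u$. Since $v$
is nearest to $y$, we have $v'\notin J$. Let $v''\in J$ be a step from $v'$
toward $u$. Then
\[
 \|v''-y\|\leq\|v'-y\|+1=\|v-y\|\,,
\]
so $v''$ is also nearest to $y$. By (T2) at $v'$, we have $f_{v''}\sim f_v$.
As $v''$ is closer to $u$ than $v$ is, the induction hypothesis applies to it.
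\end{proof}

To \defn{merge} two coordinates of $f$, say the first two, is to form
\begin{equation}
\label{eq:merge}
 g(m,\xi):=\sum_{i+j=m}f(i,j,\xi)\,.
\end{equation}

\begin{lemma}
\label{lem:closure}
Terraced functions are closed under permuting, negating and translating
coordinates, under non-zero slices, under $\otimes$, and under merging.
\end{lemma}

\begin{proof}
Changes of coordinates and slices are immediate from the definition. A product
of jump systems is a jump system. If $(f\otimes f')_{(y,y')}=0$, then one
factor vanishes, say $f_y=0$. The non-zero slices at points adjacent to
$(y,y')$ then have the form $f_u\otimes f'_{y'}$ with $u$ adjacent to $y$, and
these are proportional.

Now let $g$ be as in \eqref{eq:merge}. Sums in $K$ do not cancel, so $g$
satisfies (T1) by Lemma~\ref{lem:image}. To check (T2), let $g_y=0$ with
$y\in\ZZ^S$. If $S$ does not contain the merged coordinate, then each $g_u$ is
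obtained from $f_u$ by merging, and $f_y=0$. So (T2) for $f$ applies.

Otherwise write $y=(m,w)$, where $w\in\ZZ^T$ and $T$ consists of the other
coordinates in $S$. If $f_w=0$, then $g_{(m\pm1,w)}=0$. Also, the non-zero
slices $f_{w'}$ with $w'$ adjacent to $w$ are proportional, and hence so are
the non-zero slices $g_{(m,w')}$. We may therefore assume that $f_w\neq0$.

Let $J$ be the projection of $\supp f$ to the first two coordinates and $T$.
Consider the plane and the line
\[
 P=\{(i,j,w)\mid i,j\in\ZZ\}\,,\qquad L=\{(i,j,w)\mid i+j=m\}\,.
\]
The jump system $J$ meets $P$ and misses $L$. Let $N$ be the set of points of
$J$ adjacent to a point of $L$. Each $g_u$ with $u$ adjacent to $y$ is a sum of
slices $f_\alpha$ with $\alpha\in N$. It suffices to show that all of these
slices are proportional. The two-step axiom and (T2) give the following.
\begin{itemize}
\item[$(*)$] Let $\alpha\in N$ and $\beta\in J\cap P$, and suppose some step
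from $\alpha$ toward $\beta$ lies on $L$. Then there is a point
$\alpha''\in N\cap P$, closer to $\beta$ than $\alpha$ is, with
$f_{\alpha''}\sim f_\alpha$.
\end{itemize}
If $\alpha\in N\setminus P$, then its neighbour on $L$ is a step toward any
$\beta\in J\cap P$. So by $(*)$ we need only compare distinct points
$\alpha=(i,j,w)$ and $\beta=(i',j',w)$ of $N\cap P$. Both $i+j$ and $i'+j'$ lie
in $\{m-1,m+1\}$. If $i+j=m+1$, then $i'<i$ or $j'<j$. If $i+j=m-1$, then
$i'>i$ or $j'>j$. In either case some step from $\alpha$ toward $\beta$ lies on
$L$. Repeated use of $(*)$ leads from $\alpha$ to $\beta$, and so
$f_\alpha\sim f_\beta$.
\end{proof}

\section{Associativity}
\label{sec:assoc}

The idea is to treat the shifts as additional coordinates. Each bracketing of a
triple composition then selects a visible point of the same jump system.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $h(s,x,z):=(\lambda\circ_s\mu)(x,z)$ is obtained from
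$\lambda\otimes\mu$ by negating the $B$-coordinates of $\lambda$, and merging
each with the corresponding coordinate of $\mu$. By Lemma~\ref{lem:closure},
$h$ is terraced. We have $h_s=\lambda\circ_s\mu$ and
$\supp_Bh=\Sh(\lambda,\mu)$. By Lemma~\ref{lem:visible}, the shifts visible
from $0$ are exactly the shortest shifts, and their slices are proportional.
The sum of these slices is $\lambda\bullet\mu$, which is therefore proportional
to each of them, and terraced. This proves (i).

For (ii) and (iii), consider
\begin{equation}
\label{eq:triple}
 H(s,t,x,w):=\sum_{y,z}\lambda(x,y)\,\mu(y+s,z)\,\nu(z+t,w)\,.
\end{equation}
It is terraced for the same reason as $h$, and
\[
 H_{(s,t)}=(\lambda\circ_s\mu)\circ_t\nu=\lambda\circ_s(\mu\circ_t\nu)\,.
\]
Let $s$ be a shortest element of $\Sh(\lambda,\mu)$, and let $t$ be a shortest
element of $\Sh(\lambda\bullet\mu,\nu)$. Two applications of (i) give
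\[
 (\lambda\bullet\mu)\bullet\nu\sim H_{(s,t)}\,,\qquad
 \ttype{\lambda}{\mu}+\ttype{\lambda\bullet\mu}{\nu}=\|(s,t)\|\,.
\]
The point $(s,t)$ of $\supp_{B\sqcup C}H$ is visible from $0$. Indeed, suppose
$(s',t')\in[0,(s,t)]$ and $H_{(s',t')}\neq0$. Then $\lambda\circ_{s'}\mu\neq0$,
so $s'=s$. It follows that $(\lambda\bullet\mu)\circ_{t'}\nu\neq0$, so $t'=t$.

In the same way, choose first a shortest $t^*\in\Sh(\mu,\nu)$ and then a
shortest $s^*\in\Sh(\lambda,\mu\bullet\nu)$. The point $(s^*,t^*)$ is visible
from $0$, and
\[
 \lambda\bullet(\mu\bullet\nu)\sim H_{(s^*,t^*)}\,,\qquad
 \ttype{\lambda}{\mu\bullet\nu}+\ttype{\mu}{\nu}=\|(s^*,t^*)\|\,.
\]
By Lemma~\ref{lem:visible}, the two points have proportional slices and equal
norms.
\end{proof}

\section{Uniqueness}
\label{sec:unique}

Throughout this section, $(\calC,\diamond,\otimes)$ is a completion, and
equations between morphisms are understood up to proportionality. For a
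morphism $\lambda:A\to B$, let
\[
 \widehat\lambda:=\coev_A\circ(1_{A^\dagger}\otimes\lambda)\,.
\]
This is a state of $\calC$, and $\widehat\lambda(\bar x,y)=\lambda(x,y)$. By
\eqref{eq:rigid} and the functoriality of $\otimes$, we have the usual formula
of rigid categories: for $\mu:B\to C$,
\begin{equation}
\label{eq:bend}
 \widehat{\lambda\diamond\mu}
 =(\widehat\lambda\otimes\widehat\mu)\diamond
  (1_{A^\dagger}\otimes\ev_B\otimes1_C)\,.
\end{equation}
The last factor is a strict composition of morphisms $1\otimes\ev_I\otimes1$,
one for each range $I$ of $B$.

\begin{lemma}
\label{lem:pin}
Let $f$ be a state of $\calC$ on $E$, let $S\subseteq E$, and let
$y\in\Omega_S$. If $u\in\supp_Sf$ is visible from $y$, then
$f\diamond\pi_y=f_u$. In particular, the slices at all points visible from $y$
are proportional.
\end{lemma}

\begin{proof}
Every non-zero slice $f_u=f\circ\pi_u$ belongs to $\calC$. There is only one
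morphism $\emptyset\to\emptyset$, so the functoriality of $\otimes$ gives
$\iota_u\diamond\pi_y=1_{E\setminus S}$.

Let $\rho:E\to E$ be the identity relation restricted to the points whose
$S$-coordinates lie in $[y,u]$. It is M-convex, and for Boolean $E$ it is a
product of identities and elementary relations. So it belongs to $\calC$. We
have $\rho\circ\pi_y=\pi_y$. Since $u$ is visible, we also have
$f\circ\rho=f_u\circ\iota_u$. Therefore
\begin{equation}
\label{eq:pin}
 f\diamond\pi_y=f\diamond\rho\diamond\pi_y
 =f_u\diamond\iota_u\diamond\pi_y=f_u\,,
\end{equation}
as claimed.
\end{proof}

\begin{lemma}
\label{lem:necessary}
Every morphism of $\calC$ is terraced.
\end{lemma}

\begin{proof}
Replacing $\lambda$ by $\widehat\lambda$, it is enough to treat a state $f$ on
$E$. Suppose $f_y=0$ and $y$ is adjacent to two distinct points of $\supp_Sf$.
Then $y$ lies between them, so $y\in\Omega_S$, and both are visible from $y$.
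Thus (T2) follows from Lemma~\ref{lem:pin}.

For (T1), let $x,z\in J:=\supp f$, and let $x'\notin J$ be a step from $x$
toward $z$. Choose $u\in J\cap[x',z]$ nearest to $x'$, so that
$[x',u]\cap J=\{u\}$. If $\|u-x'\|=1$, then $u$ is the required second step.
Suppose instead that $\|u-x'\|\geq2$. Let $u-t$ be a step from $u$ toward $x'$,
where $t$ is a unit vector in coordinate $c$.

We claim that $\calC$ has a state $g$ whose slices, when all but one Boolean
coordinate are fixed, are the pairs
\[
 g_w=\big(f(w),\,f(w+t)\big)\,.
\]
Here $w$ runs over a box containing $x$, $x'$ and $u-t$, and the two entries
are listed in an order independent of $w$.
\begin{itemize}
\item In a lattice completion, compose $f$ in coordinate $c$ with the M-convex
relation $I_c\to(I_c,\{0,1\})$ that relates $i$ to $(j,b)$ when $i=j+b$ (if
$t_c=1$), or when $i=j+b-1$ (if $t_c=-1$). The box is $\Omega_E$.
\item In a Boolean completion, take $g=f$ and leave coordinate $c$ free. The
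box is the facet $w_c=x'_c$. It contains $x$, because $x'$, $u$ and $z$ agree
in the coordinate where $x$ and $x'$ differ, so that coordinate is not $c$.
\end{itemize}

If $w\in[x',u-t]$, then $w$ and $w+t$ lie in $[x',u]$, and $w\neq u$. So among
these $w$, only $u-t$ has a non-zero slice. Hence $u-t$ is visible from $x'$.
Also $g_{x'}=0$, since $x'\neq u-t$, and so $x$ is visible from $x'$ too. But
$g_{u-t}=(0,f(u))$, whereas the first entry of $g_x$ is $f(x)\neq0$. This
contradicts Lemma~\ref{lem:pin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:necessary}, the morphisms of $\calC$ also belong to a second
completion, $\DMtd(K)$ or $\Jump(K)$, whose composition is $\bullet$. Formula
\eqref{eq:bend} holds in both. So it suffices to show that, for a state $f$ and
a single range $I$, the composition $f\diamond(1\otimes\ev_I\otimes1)$ does not
depend on the completion.

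In a lattice completion we have $\ev_I=\sigma\circ\pi_n$, where
$\sigma:(I,I)\to I+I$ is the M-convex relation $(i,j)\mapsto i+j$, and
$n=i+\bar i$. The strict composition of $f$ with $1\otimes\sigma\otimes1$ is
non-zero. Its composition with $\pi_n$ is determined by Lemma~\ref{lem:pin}.

In a Boolean completion, (C2) determines the composition unless
$f_{01}=f_{10}=0$, where the slices are taken in the two coordinates being
evaluated. In that case, by (T2), the non-zero slices among $f_{00}$ and
$f_{11}$ are proportional. Hence
\begin{equation}
\label{eq:factor}
 f=g\circ(1\otimes h\otimes1)\,,
\end{equation}
where $g$ is a state on the other coordinates, and $h$ is a state on $(I,I)$
with support in $\{00,11\}$. Both are proportional to slices of $f$, so they
belong to $\calC$. Since $h\diamond\ev_I=1_\emptyset$, we obtain
$f\diamond(1\otimes\ev_I\otimes1)=g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
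In the proofs of Lemmas~\ref{lem:pin} and~\ref{lem:necessary}, no sum has more
than one non-zero term. So these lemmas hold over fields as well. In
particular, no Boolean completion contains a relation whose support is a pair
of opposite vertices of a cube of dimension at least $3$.

In characteristic $p$, let $A$ be Boolean with $p$ coordinates, and let
$\xi:A\to A$ be the matroid that relates $X$ to $Y$ when $|X|=|Y|$. Then
$(\xi\circ\xi)(X,Z)$ is $\binom p{|X|}$ if $|X|=|Z|$, and is zero otherwise.
Its support is $\{(\emptyset,\emptyset),(A,A)\}$, so no completion contains
$\xi$.

In characteristic zero, $\calC_1=\DMtd(\QQ_{\geq0})$ can be regarded as a
Boolean completion over $K$. Multiplying each $\lambda(x,y)$ by
$(-1)^{\Sigma x+\Sigma y}$ respects $\circ$ and $\otimes$, and fixes every
matroid up to sign. It therefore carries $\calC_1$ to a second completion
$\calC_2$, and both contain all matroids. Let $\chi$ be the indicator function
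of $\{000,111\}$. By Example~\ref{ex:fullsupport}, $\calC_1$ contains the state
$f$ on four coordinates with $f(x,0)=1+\chi(x)$ and $f(x,1)=1$. Also, $\calC_2$
contains the relation $\epsilon:\{0,1\}\to\emptyset$ with values $(1,-1)$.
Since $f\circ(1\otimes\epsilon)=\chi$, no completion contains both.
\end{proof}

\section{Types}
\label{sec:types}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Apply Lemma~\ref{lem:closure} over $\BB$ to the sets $\widetilde J$. It shows
that \Mnat-convex sets are closed under merging and non-empty slices. It also
gives closure under products, by merging the two extra coordinates, and under
projections, by merging each forgotten coordinate with the extra one. Moreover,
if $J\subseteq\ZZ^S$ is \Mnat-convex, then the slice of $\widetilde J$ at
$u\in J$ is $\{-\Sigma u\}$. So by Lemma~\ref{lem:visible}, $\Sigma$ is
constant on the points of $J$ visible from any given point.

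Suppose $\Gamma_\lambda$ and $\Gamma_\mu$ are \Mnat-convex. Merging the
$B$-coordinates in their product shows that
\[
 \{(-x,-s,z)\mid(\lambda\circ_s\mu)(x,z)\neq0\}
\]
is \Mnat-convex. By Theorem~\ref{thm:main}(i), $\Gamma_{\lambda\bullet\mu}$ is
a slice of this set. So our class is closed under $\bullet$ and $\otimes$. It
contains the M-convex relations, and hence it is rigid. The set
$-\Sh(\lambda,\mu)$ is a projection of the same set, so the type is definite.
Likewise $-\supp_{B\sqcup C}H$ is \Mnat-convex, for $H$ as in
\eqref{eq:triple}. Thus the visible points $(s,t)$ and $(s^*,t^*)$ of
Section~\ref{sec:assoc} have equal sums as well as equal norms, which is the
additivity of types.

Conversely, let $\lambda$ belong to a completion in which all types are
definite. The set $J=\supp\widehat\lambda$ is a jump system, and is a translate
of $\Gamma_\lambda$. We must show that $\widetilde J$ is a jump system. If
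$x,x',x''$ are as in the two-step axiom for $J$, then $x'-x$ and $x'-x''$ are
both shortest shifts for $\widehat\lambda\bullet\pi_{x'}$. Therefore
\begin{equation}
\label{eq:level}
 \Sigma x''=\Sigma x\,.
\end{equation}
This is a standard exchange property of \Mnat-convex sets (see \cite{MS}). For
completeness we show that it is sufficient. Call a step \emph{upward} if it
increases $\Sigma$, and \emph{downward} otherwise.

We claim that if $x,z\in J$ and $\Sigma x<\Sigma z$, then $J$ contains an
upward step from $x$ toward $z$. Choose $u\in J\cap[x,z]$ with
$\Sigma u>\Sigma x$, nearest to $x$. Let $w$ be a step from $u$ toward $x$,
upward if possible. If $w\notin J$, then by \eqref{eq:level} the second step
contradicts the choice of $u$. So $w\in J$, and the choice of $u$ forces
$\Sigma w\leq\Sigma x$. Hence no upward step was possible, so $w\geq x$ in
every coordinate, and $w=x$. Thus $u$ is the desired step. Symmetrically, if
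$\Sigma x>\Sigma z$, then $J$ contains a downward step from $x$ toward $z$.

Now take $x,z\in J$ and a step from $(x,-\Sigma x)$ toward $(z,-\Sigma z)$. If
it changes the extra coordinate, the claim supplies a second step into
$\widetilde J$. Otherwise it moves $x$ to some $x'$, and by symmetry we may
assume this step is upward. If $x'\notin J$, use \eqref{eq:level}. If $x'\in J$
and $\Sigma x<\Sigma z$, take the second step in the extra coordinate. If
$x'\in J$ and $\Sigma x\geq\Sigma z$, the claim supplies a downward step from
$x'$ toward $z$ in $J$. Hence $\widetilde J$ is a jump system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariants}]
The stated formulas define additive invariants, by Theorems~\ref{thm:main}
and~\ref{thm:types} and \eqref{eq:interchange}. It remains to show that $\tau$
is determined by $r_+$ and $r_-$, and that $r_+=r_-$ for $\DMtd(K)$ and
$\Jump(K)$.

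The axioms for $\tau$ say that the pairs $(r,\lambda)$ with $r\in R$ form a
monoidal category, with composition
\[
 (r,\lambda)(r',\mu):=\big(r+r'+\tau(\lambda,\mu),\,\lambda\bullet\mu\big)
\]
and product $(r+r',\lambda\otimes\mu)$. Identities between non-zero strict
compositions hold there for the pairs $(0,\lambda)$. In particular
\eqref{eq:rigid} holds, and hence so does \eqref{eq:bend}. It expresses
$\tau(\lambda,\mu)$ as a sum of values $\tau(f,1\otimes\ev_I\otimes1)$, for
states $f$ that do not depend on $\tau$.

For Boolean objects, \eqref{eq:factor} shows that each such value is either $0$
or $\tau(h,\ev_I)$, where $\supp h\subseteq\{00,11\}$. If
$h=\iota_0\otimes\iota_0$, this equals $r_+$, because
$(1_I\otimes\iota_0)\circ\ev_I=\pi_1$. Similarly, $h=\iota_1\otimes\iota_1$
gives $r_-$. For matroids these are the only cases, which proves the first
statement.

In $\DMtd(K)$, take any such $h$ and any $c\in\{0,1\}$. Let $F$ be the state on
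three coordinates whose slices in the last coordinate are $F_c=h$ and
$F_{1-c}=\{01,10\}$. Any two points of $\supp F$ are at distance $2$, so (T1)
holds. Condition (T2) is vacuous for $|S|\leq1$. For $|S|\geq2$, each non-zero
slice is supported on one point, so (T2) follows from Lemma~\ref{lem:support}.
We have $F\circ(1\otimes\pi_c)=h$ and $F\circ(\ev_I\otimes1)\sim\iota_{1-c}$.
Applying the two factors of $\ev_I\otimes\pi_c$ in either order gives
\[
 \tau(h,\ev_I)=\tau(F,\ev_I\otimes\pi_c)=\tau(\iota_{1-c},\pi_c)\,.
\]
Taking $c=1$ and $c=0$, we find $\tau(h,\ev_I)=r_+=r_-$, as required.

Finally, consider $\Jump(K)$. Restricting to Boolean objects gives $r_+=r_-$.
The factorization $\ev_I=\sigma\circ\pi_n$ and \eqref{eq:pin} reduce the
problem to the values $\tau(\iota_i,\pi_j)$ on a single range $I$. Suppose
$j=i+m$ with $m>0$, and let $\sigma'$ be the M-convex relation
$b\mapsto i+\Sigma b$ from $m$ Boolean coordinates to $I$. Then
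$\iota_i=\iota_0^{\otimes m}\circ\sigma'$ and
$\sigma'\circ\pi_j=\pi_1^{\otimes m}$, so $\tau(\iota_i,\pi_j)=mr_+$. The case
$j=i-m$ gives $mr_-$ in the same way.
\end{proof}

\end{document}
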